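# Reconstruction of a black hole from its optical appearance in the string cloud context

Claude

*Autonomous unpublished manuscript*

## Abstract

The image of a thin disk around a black hole (BH) mixes the geometry with the emissivity and the motion of the gas. Guo, Huang and Li computed this image for the Schwarzschild string cloud BH and found that its asymmetry grows with the inclination. We prove that the asymmetry suffices to undo the mixing. We allow any static, spherically symmetric metric that is asymptotically flat or conical, and leave the emissivity and the velocity field unknown. Under a non-constancy condition that can be checked on the image, the total intensity on an arbitrarily small patch and on its mirror image determines the inclination, the velocity field and the conformal geometry of the rings seen. The patch may belong to an image of any order. For geodesic flow it determines the metric on these rings up to a constant scale. For metrics with $g_{tt}g_{rr}=-1$, a patch of outgoing rays beyond the photon sphere determines the metric out to infinity, up to scale, whatever the flow. The string cloud parameter follows in closed form. We also prove that the images of all orders expand with this parameter, which corrects the reported shrinking of the secondary image.

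## 1. Introduction

Gravitational waves from mergers [1] and the horizon-scale images of M87\* and Sgr A\* [2, 3] have made black holes (BHs) objects of direct measurement. The light in these images comes from accreting gas. Any conclusion about the spacetime must therefore be separated from the properties of the gas, which are poorly known.

Luminet [4] calculated the direct and secondary images of a Page–Thorne disk [5] around a Schwarzschild BH, and higher-order images have since been described analytically [6–8]. The converse problem is less settled. Hioki and Miyamoto [9] showed numerically that the outline of such a disk fixes the inclination and the distance in units of the mass. The degeneracy between geometry and emission has been examined in parametrized families, for spherical flows in [10, 11] and for equatorial disks by Urso et al. [12]. Among the features tested in [12], the peaks of the first photon ring probe the geometry best, and small deviations require a mass-to-distance ratio known to about 2%. Ghosh and Debnath [13] reconstruct a metric by Abel inversion, but their input is the deflection angle. We know of no uniqueness theorem for the intensity of a disk in which the metric, the emissivity and the flow are all free functions.

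A cloud of radial strings gives a BH a solid angle deficit [14], as a global monopole does [15]. Guo, Huang and Li [16] applied Luminet's method to Letelier's solution for two values of the string cloud parameter and three inclinations. They reported that the flux becomes more asymmetric as the inclination grows. They also reported that a denser cloud enlarges the direct image and shrinks the secondary one. Recent work treats generalized clouds [17]. Alencar et al. [18] found nonminimally coupled clouds whose light rays agree with Letelier's at first order in the couplings, because the metrics are conformally related at that order.

These studies leave open whether an image determines the cloud when the disk is not prescribed. In this paper we show that it does, and that the only ambiguity on the rings seen is a conformal factor. Section 2 describes the metrics and their light rays. Section 3 shows that any piece of the family of isoradial curves fixes the inclination and the conformal geometry. Section 4 extracts these curves from the intensity and proves the main theorem. Section 5 discusses the result and its limits.

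## 2. String cloud BH and effective potential

With $G=c=1$, the string cloud BH is [14]

$$
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\omega^2,\qquad f=\kappa^2-\frac{2M}{r},\qquad \kappa=\sqrt{1-a}, \tag{1}
$$

where $M>0$, $0\le a<1$, and $d\omega^2$ is the metric of the unit sphere. We compare it with all metrics

$$
ds^2=A(\ell)\left[-dt^2+d\ell^2+h(\ell)^2d\omega^2\right]. \tag{2}
$$

Here $A$ and $h$ are smooth and positive. As $\ell\to\infty$ we require that $A$ tends to a positive constant, $h\to\infty$, and $\int^\infty d\ell/h^2<\infty$. No field equations are imposed. The area radius is $r=h\sqrt A$, and a prime denotes $d/d\ell$. For Eq. (1) we have $A=f$, $d\ell=dr/f$ and $h=r/\sqrt f$.

Light rays depend only on the effective potential $V=1/h^2$. A ray with impact parameter $b$ has angular speed $b/h^2$, and its radial speed $\sigma=d\ell/dt$ obeys

$$
\sigma^2=1-\frac{b^2}{h^2},\qquad \frac{d\sigma}{dt}=\frac{b^2h'}{h^3}. \tag{3}
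$$

We trace the ray backward from an observer at infinity. After sweeping an angle $\psi$ it is at $\ell=L(b,\psi)$, where

$$
\partial_\psi L=-\frac{h^2\sigma}{b}. \tag{4}
$$

The function $L$ is smooth. This follows from the convergent integral for $\psi$ at large $\ell$ and from the smooth dependence of geodesics on initial data. We will use two further facts.

- **(F1)** $\sigma$ cannot vanish on an interval of $\psi$. Otherwise the ray would be a circular orbit and could not reach infinity.
- **(F2)** Where $\sigma=0$, we have $\partial_bL\neq0$. Indeed, differentiating $h(L)^2(1-\sigma^2)=b^2$ at such a point gives $hh'\,\partial_bL=b$.

For the metric (1), put $u=1/r$ and let a dot denote $d/d\psi$. Then

$$
\dot u^2=b^{-2}-V(u),\qquad V=\kappa^2u^2-2Mu^3. \tag{5}
$$

As is well known, this is the Schwarzschild orbit equation with mass $\tilde M=M/\kappa^2$, angle $\kappa\psi$ and impact parameter $\kappa b$. For a ray with periastron $P$, Luminet's solution therefore becomes

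$$
u=u_1+(u_2-u_1)\,\mathrm{sn}^2\!\left(\frac{\kappa\psi}{2}\sqrt{\frac QP}+x_0,\;k\right),\qquad k^2=\frac{u_2-u_1}{u_3-u_1}, \tag{6}
$$

$$
u_{1,3}=\frac{P-2\tilde M\mp Q}{4\tilde MP},\qquad u_2=\frac1P,\qquad Q^2=(P-2\tilde M)(P+6\tilde M),
$$

where $x_0$ is fixed by $u(0)=0$ and $\dot u(0)>0$. Equation (12) of [16] has $M$ in place of $\tilde M$. Those roots add up to $1/(2M)$, whereas Eq. (5) requires $(1-a)/(2M)$.

## 3. Direct and secondary images and their rigidity

Let the disk lie in the equatorial plane and let the inclination be $\theta_0\in[0,\pi/2)$. On the screen we put $X=b\sin\alpha$ and $Y=b\cos\alpha$, with $\alpha=0$ toward the near side of the disk. The origin and the axes are taken as known, but the distance is not. Multiplying $t,\ell,h$ by a constant and dividing $A$ by its square leaves Eq. (2) unchanged and rescales $b$. When comparing metrics, we may therefore take $b$ to be the measured screen radius.

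Write $\tau=\tan\theta_0$ and $c=\cos\alpha$. The backward ray crosses the equatorial plane where $\cot\psi=\tau c$ [4]. The ring seen at $(b,c)$ in the image of order $n$ is thus

$$
\ell(b,c)=L(b,\psi_n),\qquad \psi_n=n\pi+\frac\pi2-\arctan(\tau c). \tag{7}
$$

The direct image has $n=0$ and the secondary image has $n=1$. The level curves of $\ell$ are the isoradial curves.

We first determine how these curves depend on $a$, with $t$ normalized as in Eq. (1). Put $\beta=1/b$, so that $\ddot u=-V_u/2$, $u(0)=0$ and $\dot u(0)=\beta$. Define

$$
\mathcal Ly=\ddot y+\tfrac12V_{uu}\,y,\qquad \xi=\partial_\beta u,\qquad \eta=\partial_au,\qquad \chi=\sqrt V.
$$

Differentiation and Eq. (5) give, outside the horizon,

$$
\mathcal L\xi=0,\qquad \mathcal L\eta=u>0,\qquad \mathcal L\chi=\beta^2\chi_{uu}=-\frac{\beta^2M(2\kappa^2-3Mu)}{f^{3/2}}<0. \tag{8}
$$

Let $y$ be $\xi$ or $\eta$. It is positive for small $\psi>0$, since $\xi\sim\psi$ and $\eta\sim\beta\psi^3/6$. The Wronskian $\chi\dot y-y\dot\chi$ vanishes at $\psi=0$, and its derivative $\chi\mathcal Ly-y\mathcal L\chi$ is positive as long as $y>0$. Hence $y/\chi$ increases and $y$ stays positive. At fixed $u$ and $\psi$ we obtain $\partial\beta/\partial a=-\eta/\xi<0$.

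**Proposition 1.** *For the metric (1), fix $M$, $r$, $\theta_0$ and $\alpha$. In the image of every order, $\partial b/\partial a>0$.*

In particular, the secondary image expands with $a$, contrary to [16].

We now return to the general metric and assume $\theta_0>0$. A *patch* $\mathcal P$ is a connected open subset of the half-screen $X>0$ on which the disk is seen at a single order. We use $(b,c)$ as coordinates on it. Equations (4) and (7) give

$$
\partial_c\ell=\frac{\tau h^2\sigma}{b\,(1+\tau^2c^2)}. \tag{9}
$$

This relation does not contain $n$. By (F1), $\sigma\ne0$ on a dense open subset of $\mathcal P$. By (F2), $d\ell\neq0$ everywhere on $\mathcal P$.

A *ring label* is a function $s=N(\ell)$ that is not constant on any open subset of $\mathcal P$, where $N$ is continuous and is smooth except at finitely many points. Then $ds\neq0$ on a dense open set, and there $\ell$ is locally a smooth function of $s$. Define

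$$
W=b\,\partial_cs,\qquad \Lambda(s)=\tau h\,\frac{ds}{d\ell}.
$$

Equations (3) and (9) become

$$
(1+\tau^2c^2)^2\,W^2=\Lambda(s)^2\left[h(s)^2-b^2\right]. \tag{10}
$$

Suppose that one function $s$ is a ring label for two configurations $i=1,2$. Their metrics, inclinations and image orders may all differ. Choose a point at which $s$ is smooth as a label for both, $W\ne0$ and $c\neq0$. Such points are dense. Near this point we use a rectangle in the coordinates $(b,s)$, on which $\partial_sc=b/W$. With $x=b^2$ and $H_i=h_i^2$, Eq. (10) reads

$$
(\partial_sc)^2=\frac{x\,(1+\tau_i^2c^2)^2}{\Lambda_i^2\,(H_i-x)},\qquad i=1,2. \tag{11}
$$

Assume that $\tau_1\neq\tau_2$, and put

$$
\rho=\frac{1+\tau_1^2c^2}{1+\tau_2^2c^2},\qquad \nu(s)=\frac{\Lambda_1^2}{\Lambda_2^2}>0.
$$

The definition of $\rho$ and the two equations (11) give

$$
c^2=\frac{\rho-1}{\tau_1^2-\tau_2^2\rho},\qquad \rho^2=\nu\,\frac{H_1-x}{H_2-x}. \tag{12}
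$$

If $H_1=H_2$ throughout the rectangle, then $\rho$ and $c$ depend only on $s$. The left side of Eq. (11) is then independent of $b$, while the right side increases strictly with $b$. This is impossible.

We may therefore fix a value of $s$ with $H_1\ne H_2$. As $b$ varies, $\rho$ covers an interval, and

$$
x=\frac{\nu H_1-\rho^2H_2}{\nu-\rho^2},\qquad \frac{x}{H_1-x}=\frac{\nu H_1-\rho^2H_2}{\rho^2(H_2-H_1)}. \tag{13}
$$

Differentiating Eq. (12) at fixed $b$ gives

$$
\frac{2\,\partial_s\rho}{\rho}=\frac{\partial_s\nu}{\nu}+\frac{\partial_sH_1}{H_1-x}-\frac{\partial_sH_2}{H_2-x}.
$$

By Eq. (13), this is a rational function of $\rho$ at our fixed $s$. By Eq. (12), so is

$$
R=\frac{\Lambda_1\,\rho\;\partial_s(c^2)}{2(1+\tau_1^2c^2)}.
$$

Equations (11)–(13) now give

$$
R(\rho)^2=\frac{\rho^2c^2x}{H_1-x}=\frac{(\rho-1)(\nu H_1-\rho^2H_2)}{(\tau_1^2-\tau_2^2\rho)(H_2-H_1)}. \tag{14}
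$$

Equation (14) holds on an interval, so it is an identity of rational functions. Its right side has a simple zero at $\rho=-\sqrt{\nu H_1/H_2}$, because the other factors vanish only at positive $\rho$. The square of a rational function has no simple zero. This contradiction proves $\tau_1=\tau_2$.

Equation (10) then gives $\Lambda_1^2(H_1-x)=\Lambda_2^2(H_2-x)$ on an interval of $x$. Thus $h_1=h_2$ and $d\ell_2=\pm d\ell_1$ on the rectangle. By density and continuity, both relations hold on all of $\mathcal P$. The sign is constant, since $d\ell_1\neq0$ and $\mathcal P$ is connected. Equation (9) then relates the radial speeds, and we have proved the following.

**Proposition 2.** *Two inclined configurations that share a ring label on a patch have the same inclination. Moreover, for a fixed sign $\epsilon=\pm1$,*

$$
\ell_2=\epsilon\ell_1+\text{const},\qquad h_2=h_1,\qquad \sigma_2=\epsilon\sigma_1\qquad\text{on }\mathcal P. \tag{15}
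$$

The inversion is explicit for rings that meet the line $Y=0$ inside the patch. The operator $D=(\partial_bs)\partial_c-(\partial_cs)\partial_b$ annihilates functions of $s$, and $Db=-W/b$. Apply $D$ to Eq. (10), divide by $2W$, and extend by continuity to the zeros of $W$. At $c=0$ the result is

$$
\Lambda^2=DW,\qquad h^2=b^2+\frac{W^2}{DW}. \tag{16}
$$

Any other point of the same ring with $cW\neq0$ then gives

$$
\tan^2\theta_0=\frac1{c^2}\left(\frac{|\Lambda|\sqrt{h^2-b^2}}{|W|}-1\right),\qquad \left|\frac{d\ell}{ds}\right|=\frac{h\tan\theta_0}{|\Lambda|}. \tag{17}
$$

A patch also determines the region between the disk and the observer. The argument is a moment version of the classical Herglotz–Wiechert inversion [19]. We assume:

> **(O)** At some point of $\mathcal P$ the ray leaves the disk outward, $\sigma_1>0$. In both metrics, $h'>0$ on and outside the ring through this point.

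The second requirement says that the ring lies beyond all photon spheres. Together with Eq. (15) it forces $\epsilon=1$, so $\sigma_2>0$ as well. By Eq. (3), neither ray turns afterward.

Let $h_0$ be the value of $h$ on this ring. Near the chosen point the ring is a graph $c(b)$ over an open interval of $b<h_0$, by Eq. (9). On that interval,

$$
\psi_{n_i}(c(b))=\int_{h_0}^\infty\frac{b}{h\sqrt{h^2-b^2}}\,\frac{d\ell_i}{dh}\,dh.
$$

Subtracting the two equations gives

$$
\int_{h_0}^\infty\frac{b\,dm(h)}{\sqrt{1-b^2/h^2}}=(n_1-n_2)\pi,\qquad dm=\left(\frac{d\ell_1}{dh}-\frac{d\ell_2}{dh}\right)\frac{dh}{h^2}. \tag{18}
$$

The signed measure $m$ is finite, so the left side is analytic for $|b|<h_0$. It is constant on an interval and vanishes at $b=0$. It therefore vanishes identically, and $n_1=n_2$. Its Taylor coefficients give $\int h^{-2j}\,dm=0$ for all $j\ge0$. Polynomials in $h^{-2}$ are dense in the continuous functions on $[0,h_0^{-2}]$, so $m=0$.

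**Proposition 3.** *If (O) holds in the setting of Proposition 2, the image orders agree. The functions $h_1(\ell)$ and $h_2(\ell)$ agree, up to a shift of $\ell$, from the innermost ring seen in $\mathcal P$ to infinity.*

For the metric (1), outgoing rays are easy to find. Equation (5) gives $\dot u^2<\kappa^2(P^{-2}-u^2)$ before the periastron, so the periastron lies at $\psi>\pi/(2\kappa)$. The whole near half $c\ge0$ of the direct image therefore has $\sigma>0$.

## 4. Optical appearance and reconstruction of the BH

We allow any stationary, axisymmetric flow in the disk. Its four-velocity is

$$
\gamma\,(\partial_t+w\,\partial_\ell+\Omega\,\partial_\phi),\qquad \gamma=[A(1-v^2)]^{-1/2},\qquad v^2=w^2+h^2\Omega^2<1.
$$

The gas radiates isotropically in its rest frame, with surface flux $F>0$. The functions $F$, $w$ and $\Omega$ of $\ell$ are continuous, and smooth except on finitely many rings. This includes Keplerian disks, sub-Keplerian inflows and the plunging flow inside the innermost stable orbit [20]. The disk is either opaque, or transparent with only one order contributing on the patch.

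A photon of unit Killing energy has radial momentum $p_\ell=\sigma$ and axial angular momentum $p_\phi=-X\sin\theta_0$. Up to a constant that we absorb in $F$, the observed intensity is

$$
I=\frac{F}{(1+z)^p},\qquad 1+z=\gamma\,(1+\Omega X\sin\theta_0-w\sigma). \tag{19}
$$

The bolometric value is $p=4$, as in [4, 16]. Any other known $p>0$ is allowed, which covers power-law spectra observed at one frequency.

The points $(X,Y)$ and $(-X,Y)$ have the same $b$ and $c$. They therefore see the same ring with the same $\sigma$. Put $J=I^{-1/p}$ and $U=\gamma F^{-1/p}$. Since $J$ is linear in the Doppler term,

$$
S\equiv\frac{J(X,Y)-J(-X,Y)}{2X}=U\Omega\sin\theta_0, \tag{20}
$$

$$
C\equiv\frac{J(X,Y)+J(-X,Y)}{2}=U(1-w\sigma). \tag{21}
$$

Comparing approaching and receding emission is an old device in the study of jets [21]. Here its consequence is that *the measured quantity $S$ depends only on the emitting ring*, whatever the metric, emissivity and inflow. For circular flow the same is true of $S/C=\Omega\sin\theta_0$.

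Now consider two configurations with the same intensity on a patch $\mathcal P$ and on its mirror image. We assume one of the following conditions.

> **(N1)** $S$ is not constant on any open subset of $\mathcal P$.
>
> **(N2)** Both flows are circular, and $S/C$ is not constant on any open subset of $\mathcal P$.

A face-on disk has $S=0$, so both inclinations are positive. Then $S$ or $S/C$ is a common ring label, and Proposition 2 applies.

*The flow.* Equation (21) becomes

$$
U_1(1-w_1\sigma_1)=U_2(1-\epsilon w_2\sigma_1).
$$

Near a point with $\sigma_1\neq0$, the impact parameter varies along the ring, and by Eq. (3) so does $\sigma_1$. Hence $U_1=U_2$ and $w_1=\epsilon w_2$ there, and on all of $\mathcal P$ by continuity. Equation (20) gives $\Omega_1=\Omega_2$. The speed $v$ therefore agrees, and so does

$$
FA^{p/2}=U^{-p}(1-v^2)^{-p/2}.
$$

*Geodesic flow.* Where $w\ne0$, the flow lines cross the rings and conserve the energy $A\gamma=\sqrt{A/(1-v^2)}$. On an interval where $w=0$, the radial geodesic equation is $A'=\Omega^2(Ah^2)'$. In these two cases, respectively,

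$$
\frac{A'}A=\frac{(1-v^2)'}{1-v^2},\qquad\qquad \frac{A'}A=\frac{2v^2}{1-v^2}\,\frac{h'}h. \tag{22}
$$

The right sides are already determined, and the two cases cover a dense set of rings. If both flows are geodesic, the smooth function $A_2/A_1$ is therefore constant on the rings seen.

*String clouds and string fluids.* Let the metric have the form (1) with an arbitrary function $f(r)$. This is the class $g_{tt}g_{rr}=-1$, in which the radial pressure equals minus the energy density [22]. Our choice of screen units rescales the time by an unknown constant $\mu$, so that

$$
A=\mu^2f,\qquad d\ell=\frac{dr}{\mu f},\qquad h=\frac{r}{\mu\sqrt f}.
$$

It follows that $d\ell/h^2=\mu\,dr/r^2$, and hence

$$
\frac\mu r=\int_\ell^\infty\frac{d\ell}{h^2},\qquad f=\left(h\int_\ell^\infty\frac{d\ell}{h^2}\right)^{-2}. \tag{23}
$$

Under (O), Proposition 3 determines both right sides. This gives $f$ as a function of $r/\mu$, with no assumption on the dynamics of the gas. We have proved our main result.

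**Theorem.** *Let two thin disks in metrics of the form (2) have the same intensity (19) on a patch and on its mirror image. Assume (N1) or (N2). Then:*

1. *The inclinations agree. After a shift and possibly a reflection of $\ell$, the functions $h$, $\Omega$, $w$ and $FA^{p/2}$ agree on all rings seen in the patch.*
2. *If both flows are geodesic, the metrics agree on these rings up to a constant factor, and so do the emissivities.*
3. *If (O) holds, the image orders agree, and the metrics are conformal from the innermost ring seen to infinity.*
4. *If (O) holds and both metrics have $g_{tt}g_{rr}=-1$, then $f_2(r)=f_1(\lambda r)$ on that whole region for a constant $\lambda>0$. In particular, the parameters $a=1-f(\infty)$ agree.*

The disk of [16] satisfies (N1) on every patch when $\theta_0>0$. Its flux is analytic in $r$ and vanishes at the inner edge. Thus $S\propto\gamma\Omega F^{-1/4}$ is analytic and unbounded, and cannot be constant on an interval. For an arbitrary emissivity, a Keplerian disk in the metric (1) has $\Omega\propto r^{-3/2}$, so $S/C$ is never locally constant.

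The parameter $a$ can also be read off locally, from an image of any order and without (O). For the metric (1),

$$
h'=\frac{\kappa^2-3Mu}{\sqrt f},\qquad hh''=\frac{Mu\,(2\kappa^2-3Mu)}{f},\qquad \Delta\equiv h'^2+3hh''=\frac{\kappa^4}{f}.
$$

These expressions do not depend on the screen units. For a ring outside the photon sphere, orient $\ell$ so that $h'>0$. Substitution gives, for any flow,

$$
a=1-\frac{\Delta+2h'\sqrt\Delta}{3}. \tag{24}
$$

For a Keplerian disk one can measure the source of the field without assuming Eq. (1). The second relation in Eq. (22) and $r=h\sqrt A$ give

$$
\frac{r'}{\sqrt A}=\frac{h'}{1-v^2},\qquad \frac{d\ln A}{d\ln r}=2v^2,
$$

wherever $h'\neq0$. Using $r^2G^r{}_r=g^{rr}(1+d\ln A/d\ln r)-1$, we obtain

$$
g^{rr}=\frac{h'^2}{(1-v^2)^2},\qquad r^2G^r{}_r=\frac{h'^2(1+2v^2)}{(1-v^2)^2}-1. \tag{25}
$$

The image thus gives the enclosed mass in units of $r$ and the radial pressure in units of $r^{-2}$. A Letelier cloud requires the second expression to equal the same constant $-a$ on every ring. Equation (25) is a strong-field counterpart of the proposal to combine rotation curves with lensing [23]. Here both ingredients come from one brightness map.

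Three examples show why the theorem needs its restrictions.

- **Conformal factor.** The change $A\to\Gamma(\ell)A$, $F\to\Gamma^{-p/2}F$, with $w$ and $\Omega$ fixed and $\Gamma\to1$ at infinity, leaves Eq. (19) unchanged. The list in part 1 is therefore complete. Some further input, as in part 2 or part 4, is needed to fix $A$.
- **Face-on view.** For $\theta_0=0$ the intensity depends only on $b$. Any metric whose image covers the patch with $\partial_bL\neq0$ reproduces it after a change of $F$. Since $\xi>0$, the derivative condition holds for every value of $a$.
- **Rigid rotation.** Take $w=0$, constant $\Omega$ and $F\propto\gamma^p$. Then $J=U(1+\Omega X\sin\theta_0)$ with constant $U$. This intensity contains no information on $h$, so a non-constancy condition cannot be dropped.

## 5. Conclusions and Discussions

We have studied the inverse of the imaging problem treated in [16]. The flux asymmetry observed there determines the isoradial curves through Eq. (20), and any open piece of this family of curves is rigid. The intensity on a small patch and its mirror image therefore fixes the inclination, the conformal geometry and the velocity of the gas. Geodesic motion, or the condition $g_{tt}g_{rr}=-1$ together with (O), then fixes the metric up to scale. No photon ring, inner edge, emission law or mass-to-distance ratio has to be known. If the patch meets every ring of a geodesic flow that extends from infinity to the horizon, part 2 of the theorem determines the entire exterior.

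For the Schwarzschild string cloud BH, Eqs. (24) and (25) give the cloud parameter in closed form, and Proposition 1 shows that the images of all orders expand with it. The theorem also places the degeneracy found in [18] in a general setting. On the rings seen by an inclined observer, conformal changes are the only exact degeneracy of the intensity, and geodesic flow reduces them to a change of scale.

These are uniqueness statements for exact data. The local formulas involve derivatives of the intensity. Proposition 3 uses analytic continuation, and we give no stability estimate for it. We therefore make no claim about present instruments. We have assumed isotropic emission and a known origin and orientation of the screen. Purely radial infall has $S=0$ and is not covered. Finally, rotation of the BH breaks the mirror symmetry of the rays that underlies Eq. (20), and the corresponding problem for a rotating string cloud remains open.

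## References

[1] B. P. Abbott et al., Phys. Rev. Lett. **116**, 061102 (2016).

[2] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **875**, L1 (2019).

[3] Event Horizon Telescope Collaboration, Astrophys. J. Lett. **930**, L12 (2022).

[4] J.-P. Luminet, Astron. Astrophys. **75**, 228 (1979).

[5] D. N. Page and K. S. Thorne, Astrophys. J. **191**, 499 (1974).

[6] S. E. Gralla, D. E. Holz and R. M. Wald, Phys. Rev. D **100**, 024018 (2019).

[7] O. Yu. Tsupko, Phys. Rev. D **106**, 064033 (2022), arXiv:2208.02084.

[8] F. Aratore, O. Yu. Tsupko and V. Perlick, Phys. Rev. D **109**, 124057 (2024).

[9] K. Hioki and U. Miyamoto, "Determining parameters of a spherical black hole with a thin accretion disk by observing its shadow", arXiv:2210.02164.

[10] G. Lara, S. H. Völkel and E. Barausse, "Separating astrophysics and geometry in black hole images", arXiv:2110.00026.

[11] P. Kocherlakota and L. Rezzolla, "Distinguishing gravitational and emission physics in black-hole imaging: spherical symmetry", arXiv:2201.05641.

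[12] I. Urso, F. H. Vincent, M. Wielgus, T. Paumard and G. Perrin, "Gravity versus astrophysics in black hole images and photon rings", arXiv:2506.13482.

[13] A. Ghosh and U. Debnath, "An Abel-inversion formalism for spacetime metric reconstruction from light deflection", arXiv:2609.16844.

[14] P. S. Letelier, Phys. Rev. D **20**, 1294 (1979).

[15] M. Barriola and A. Vilenkin, Phys. Rev. Lett. **63**, 341 (1989).

[16] S. Guo, Y.-X. Huang and G.-P. Li, "Optical appearance of the Schwarzschild black hole in the string cloud context", arXiv:2305.00007.

[17] M. V. de S. Silva, E. L. B. Junior, C. F. S. Pereira and D. Sáez-Chillón Gómez, "Optical signatures of black holes surrounded by a generalized cloud of strings", arXiv:2610.04173.

[18] G. Alencar, R. N. Costa Filho, F. S. N. Lobo, M. S. Oliveira and M. V. de S. Silva, "Optical degeneracy and tidal effects of black holes supported by a nonminimally coupled string cloud", arXiv:2612.35958.

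[19] G. Herglotz, Phys. Z. **8**, 145 (1907).

[20] C. T. Cunningham, Astrophys. J. **202**, 788 (1975).

[21] R. D. Blandford and A. Königl, Astrophys. J. **232**, 34 (1979).

[22] T. Jacobson, Class. Quantum Grav. **24**, 5717 (2007).

[23] T. Faber and M. Visser, Mon. Not. R. Astron. Soc. **372**, 136 (2006).
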